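\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\FF{{\mathbb F}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\def\bs{\backslash}
\def\Dcal{{\mathcal D}}
\def\Fcal{{\mathcal F}}
\def\Gcal{{\mathcal G}}
\def\Hcal{{\mathcal H}}
\def\Ocal{{\mathcal O}}
\def\Rcal{{\mathcal R}}
\def\ee{{\mathbf e}}
\def\ii{{\mathrm i}}
\newcommand{\eps}{\varepsilon}
\newcommand\im{\operatorname{Im}}
\newcommand\dist{\operatorname{dist}}
\newcommand\divi{\operatorname{div}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Br{\operatorname{Br}}
\newcommand\II{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
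\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Failure of finite generation on moduli of K3 surfaces]{Automorphic forms with poles on the moduli of K3 surfaces: failure of finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every genus $g\ge 4$ other than $6$ we find a Noether-Lefschetz divisor on the moduli space of K3 surfaces of genus $g$ such that the algebra of automorphic forms with small poles along it is not finitely generated. This answers in the negative a question on the Hassett-Keel-Looijenga program raised by Laza and O'Grady. It also shows that no compactification of these moduli spaces is a Mori dream space.
\end{abstract}
\maketitle

\section{Motivation and aim}

A smooth plane sextic determines a K3 surface of degree two, and the periods of that surface determine the sextic. Shah \cite{shah} and Looijenga \cite{looij} showed that much more is true. The period map identifies the moduli space of sextics with simple singularities with the complement of a single divisor in an arithmetic quotient of dimension $19$, and it turns invariants of sextics into automorphic forms with poles along that divisor. Behind this lies an extension principle. Both spaces have a compactification whose boundary has codimension at least two, so that on either side a section that is regular on the open part is regular everywhere. On the automorphic side this is a Koecher principle for forms with poles. Looijenga proved that whenever his compactification of an arrangement complement has such a small boundary, the algebra of these forms is finitely generated.

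For quartic surfaces the boundary is no longer that small. Laza and O'Grady \cite{lo} therefore proposed to let the order of the poles vary. Let $X$ be an arithmetic quotient of type IV with Hodge bundle $\lambda$, and let $\Delta$ be an effective Heegner divisor on $X$. Their Hassett-Keel-Looijenga program studies the graded algebras
\[
R(X,\lambda+\beta\Delta)=\bigoplus_{k\ge 0}H^0\big(X,k(\lambda+\beta\Delta)\big),\qquad \beta\in\QQ_{\ge 0},
\]
as $\beta$ increases from $0$, where one has the Baily-Borel compactification. Its first step is finite generation. They write that they ``expect finite generation to hold in wide generality'', and they pose this for general quotients of type IV, with K3 surfaces of higher degree in mind. Their predictions for quartics were proved by Ascher, DeVleming and Liu \cite{adl}. Another sign in favor is the theorem of Bruinier and M\"oller \cite{bm} that on the moduli space $\Fcal_g$ of quasi-polarized K3 surfaces of genus $g$ the Noether-Lefschetz divisors span a rational polyhedral cone. We know of no earlier example in which one of these algebras was shown not to be finitely generated, and of no genus for which it was known whether the Cox ring of $\Fcal_g$ is.\\

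Our aim is to show that finite generation already fails on $\Fcal_g$, and to decide for all $g$ but one whether it does. For $g=2,3$ it holds for every $\Delta$ when $\beta$ is small. For $g=4,5$ and $g\ge 7$ there is a $\Delta$ for which it fails for every small $\beta>0$. For $g=4,5,7$ it even fails for every $\beta>0$, and for $g=4,5$ we can take for $\Delta$ the sum of the nodal, hyperelliptic and unigonal divisors. Consequently, for $g\ge4$, $g\ne6$, no normal projective compactification of $\Fcal_g$ is a Mori dream space. The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:mds}. We have not been able to settle the case $g=6$.

The method is to measure by how much the Koecher principle fails. A form with poles may grow exponentially towards the Baily-Borel boundary, and if finitely many forms generate the algebra, then this growth is governed by rational data. Along a boundary curve we show that the best rate of growth is an eigenvalue of a quadratic form, and for $g\ge 8$ we make that eigenvalue irrational. At a boundary point we consider the directions in which the Koecher principle still holds. For $g=4,5,7$ we find a rational subspace of dimension four in which these directions locally fill an irrational plane, the axis of an isometry whose spectral radius is a Salem number.

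The quadratic form, the decomposition of the positive cone and the local products that we attach to an arrangement go back to Looijenga \cite{looij} and Bruinier-Freitag \cite{bf}. Irrational slopes have served as an obstruction to finite generation since Cutkosky \cite{cut}. The closest result that we know for automorphic forms is that of Botero, Burgos Gil, Holmes and de Jong \cite{bbhj}, who prove by other means that rings of Siegel-Jacobi forms of bounded relative index are not finitely generated. The convexity arguments of Section \ref{sect:point} are akin to those used for flat Lorentzian spacetimes by Mess \cite{mess}, and Section \ref{sect:conway} applies Borcherds' method \cite{bor} of cutting down Conway's chamber.

\section{Automorphic forms with poles along an arrangement}

Root lattices are negative definite, $U$ is the hyperbolic plane and $\ee(x)=\exp(2\pi\ii x)$. Let $\Lambda=U\oplus M$ be an even lattice of signature $(2,n)$ with $n\ge 3$. Let $\LL$ be a component of $\{Z\in\Lambda_\CC : Z^2=0,\ Z\cdot\bar Z>0\}$ and put $\DD=\PP(\LL)$. We write $\G$ for the group of isometries of $\Lambda$ that preserve $\DD$ and act trivially on $\Lambda^*/\Lambda$, and $X^*$ for the Baily-Borel compactification \cite{bb} of $X=\G\bs\DD$. A \emph{form of weight $k$} is a $\G$-invariant meromorphic function on $\LL$ that is homogeneous of degree $-k$. Since $X^*-X$ has codimension at least two, every form is a quotient of holomorphic ones.

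\begin{definition}
A \emph{shell} is the set of vectors of a given negative square in a given coset of $\Lambda$ in $\Lambda^*$. An \emph{arrangement} $\Hcal$ is a finite union of shells, with repetitions allowed. Its \emph{divisor} is $\Delta=\sum_{\delta\in\Hcal}\delta^\perp$.
\end{definition}

This is a locally finite $\G$-invariant divisor on $\DD$. It is the pull-back of an effective $\QQ$-divisor on $X$, which we also call $\Delta$. The degree $k$ part of $R(X,\lambda+\beta\Delta)$ consists of the forms $f$ of weight $k$ with $\divi f+k\beta\Delta\ge 0$. In degree zero there are only the constants. We shall use without comment that a section ring is finitely generated if and only if one of its Veronese subrings is.

\subsection*{The tube domain}
Let $e_0,f_0$ be the standard basis of $U$. Putting $Z=f_0+z-\frac12z^2e_0$ identifies $\DD$ with $M_\RR+\ii C$, where $C$ is a component of the positive cone of $M_\RR$. We write $y=\im z$, so that $Z\cdot\bar Z=2y^2$. The members of $\Hcal$ orthogonal to $e_0$ are the $r+je_0$ with $r\in\Hcal\cap M^*$ and $j\in\ZZ$. They vanish where $r\cdot z\in\ZZ$. For any other $\delta=r+je_0+cf_0$ the equation $\delta\cdot Z=0$ reads $(z-r/c)^2=\delta^2/c^2$, which implies $y^2\le|\delta^2|$. So, with $\nu=\max_{\delta\in\Hcal}|\delta^2|$, these do not vanish where $y^2>\nu$.

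Let $\Rcal$ be the set of $r\in M^*$ with $r\in\Hcal$ or $-r\in\Hcal$. The hyperplanes $r^\perp$ are locally finite on $C$ and cut $C$ into \emph{chambers}. By a \emph{face} we mean the closure in $C$ of a chamber, or a nonempty intersection of such a closure with some of these hyperplanes. If $e\in M\cap\bar C$ is isotropic and $r\cdot y=0$, then the Cauchy-Schwarz inequality in $y^\perp$ gives $(r\cdot e)^2\le|r^2|(e\cdot y)^2/y^2$. Hence
\begin{equation}\label{eq:horo}
\text{if $r\in\Rcal$ and $r\cdot e\ne0$, then $r^\perp$ misses $\{y\in C:\nu(e\cdot y)^2<y^2\}$.}
\end{equation}
This last set is convex; we call it the \emph{horoball} of $e$.

\section{Growth along a boundary curve}\label{sect:curve}

In this section $M=U\oplus K$ with $K$ negative definite. Let $e_1,f_1\in\bar C$ be the standard basis of this copy of $U$, and write $z=\tau f_1+w+\sigma e_1$ with $w\in K_\CC$. The isotropic plane $J=\ZZ e_0+\ZZ e_1$ defines a boundary curve. The members of $\Hcal$ in $J^\perp$ are the $r+je_0+j'e_1$ with $r\in\Hcal_K:=\Hcal\cap K^*$, and they vanish where $r\cdot w\in\ZZ+\tau\ZZ$. Let $N$ be the number of members of $\Hcal_K$. On $K_\RR$ we have the quadratic forms
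\[
P(w)=-w^2,\qquad Q(w)=\sum_{r\in\Hcal_K}(r\cdot w)^2 .
\]
Let $\mu\ge0$ be the smallest eigenvalue of $Q$ relative to $P$.

\begin{proposition}\label{prop:curve}
If $\mu$ is irrational, then $R(X,\lambda+\beta\Delta)$ is not finitely generated for any sufficiently small rational $\beta>0$.
\end{proposition}

We use Dedekind's function $\eta$ and Jacobi's function
\[
\vartheta(\tau,u)=q^{1/8}(\xi^{1/2}-\xi^{-1/2})\prod_{j\ge1}(1-q^j)(1-q^j\xi)(1-q^j\xi^{-1}),
\]
where $q=\ee(\tau)$ and $\xi=\ee(u)$. For $b_j\in K^*$, the product $\prod_j\vartheta(\tau,b_j\cdot w)$ is a theta function for $K+\tau K$ with quadratic form $\sum_j(b_j\cdot w)^2$; compare the theta blocks of \cite{gsz}. Put $\Theta=\prod_{r\in\Hcal_K}\vartheta(\tau,r\cdot w)$.

Let $f\neq0$ be a form with $\divi f+m\Delta\ge0$, where $m\ge0$ is an integer. By the previous section, $f\Theta^m$ is holomorphic when $(\tau,w)$ stays in a compact set and $\im\sigma$ is large. So we have a Fourier-Jacobi expansion $f=\sum_{a\in\ZZ}\phi_a(\tau,w)\ee(-a\sigma)$ with every $\phi_a\Theta^m$ holomorphic. The invariance of $f$ under the Heisenberg group of $J$ makes $\phi_a\Theta^m$ a theta function with quadratic form $mQ-aP$. If it is nonzero, then that form is positive semidefinite, so $a\le m\mu$. Let $a(f)$ be the largest $a$ with $\phi_a\ne0$. Clearly $a(ff')=a(f)+a(f')$ and $a(f+f')\le\max(a(f),a(f'))$. Applying the bound to a power of $f$, we find that
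\begin{equation}\label{eq:upper}
a(f)\le k\beta\mu\quad\text{for $f\in R(X,\lambda+\beta\Delta)$ of weight $k$.}
\end{equation}
The point is that this bound is sharp, for a range of $\beta$ that does not shrink as we approach it.

\begin{lemma}\label{lemma:poincare}
There is a $\beta_0>0$ such that for all rational numbers $0<\beta<\beta_0$ and $0<\mu'<\mu$, the algebra $R(X,\lambda+\beta\Delta)$ contains a form $f$ of some weight $k>0$ with $a(f)\ge k\beta\mu'$.
\end{lemma}

\begin{proof}
We construct $f$ as a Poincar\'e series.

\emph{The summand.} Let $G_K$ be the finite group of isometries of $K$ that act trivially on $K^*/K$. The form $Q-\mu'P$ is rational, positive definite and $G_K$-invariant. So for some integer $m>0$ we can write
\[
mQ-aP=\sum_{j=1}^{N'}(b_j\cdot w)^2,\qquad a=m\mu',\quad 0\ne b_j\in K^*,
\]
with a $G_K$-invariant family $(b_j)$. After repeating this family we may assume that $a$ is an integer, and that $m$, $k:=m/\beta$ and the multiplicity of each $b_j$ are divisible by $24$. Taking traces relative to $P$ shows that $N'\le c\,m$, where $c$ depends only on $K$ and $\Hcal$. So there is a $\beta_0$, independent of $\mu'$, such that $\beta<\beta_0$ implies
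\begin{equation}\label{eq:large}
p:=2k-N'+mN\ge N'+4mN,\qquad k-mN>2\operatorname{rk}\wedge^2\Lambda .
\end{equation}
Put
\[
\phi=\eta^p\,\Theta^{-m}\prod_j\vartheta(\tau,b_j\cdot w),\qquad s=\phi\cdot\ee(-a\sigma).
\]
All exponents are divisible by $24$, so $\phi$ is a $G_K$-invariant meromorphic Jacobi form of weight $k$ and index $-a$ with trivial character. The stabilizer $\G_J$ is generated by $\SL(2,\ZZ)$, the Heisenberg group and $G_K$. Hence $s$, extended to $\LL$ with degree $-k$, is $\G_J$-invariant. Its poles are bounded by $m\Delta$.

\emph{Its size.} The functions
\[
\|\eta\|=|\eta|(\im\tau)^{1/4},\qquad
\|\vartheta\|=|\vartheta|(\im\tau)^{1/4}e^{-\pi(\im u)^2/\im\tau}
\]
and $d(\tau,u)=\dist(u,\ZZ+\tau\ZZ)/\sqrt{\im\tau}$ are invariant under $\SL(2,\ZZ)\ltimes\ZZ^2$. For $\tau$ in the standard fundamental domain and $|\im u|\le\frac12\im\tau$, the infinite products in $\eta$ and $\vartheta$ are bounded above and away from zero. From this we read off that
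\[
\|\eta\|\ll1,\qquad \|\eta\|\,\|\vartheta\|\ll1,\qquad \|\eta\|^4/\|\vartheta\|\ll\max(1,d^{-1}).
\]
Write $\|Z\|^2=Z\cdot\bar Z$ and $h=y^2/\im\tau$. Consider the $\G$-invariant function
\[
\eps(Z)=\min\big(1,\ \inf_{\delta\in\Hcal}|\delta\cdot Z|/\|Z\|\big),
\]
which is positive off $\Delta$. For $r\in\Hcal_K$ we have $d(\tau,r\cdot w)\ge\eps\sqrt{2h}$. Since $h=2\im\sigma-P(\im w)/\im\tau$,
\[
|s|\,\|Z\|^k=(2h)^{k/2}e^{\pi ah}\,\|\eta\|^p\,\frac{\prod_j\|\vartheta\|(\tau,b_j\cdot w)}{\prod_r\|\vartheta\|(\tau,r\cdot w)^m}.
\]
With the first inequality in \eqref{eq:large} this gives, on all of $\LL$,
\begin{equation}\label{eq:size}
|s|\,\|Z\|^k\ll\eps^{-mN}\big(h^{k/2}+h^{(k-mN)/2}\big)e^{\pi ah}.
\end{equation}

\emph{The series.} Put $f(Z)=\sum_{\gamma\in\G_J\bs\G}s(\gamma Z)$. The majorant $|x|_Z^2=4|x\cdot Z|^2/\|Z\|^2-x^2$ is a Euclidean norm on $\Lambda_\RR$, and it induces one on $\wedge^2\Lambda_\RR$. We have $|e_0\wedge e_1|_Z=2/h(Z)$. Thus $h(\gamma Z)=2/|u_\gamma|_Z$, where the $u_\gamma=\gamma^{-1}(e_0\wedge e_1)$ are distinct nonzero elements of $\wedge^2\Lambda$. By \eqref{eq:size} and the second inequality in \eqref{eq:large}, the series converges locally uniformly off $\Delta$. After multiplication by a local equation of $m\Delta$ its terms are holomorphic, and the maximum principle gives convergence across $\Delta$. So $f\in R(X,\lambda+\beta\Delta)$.

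Fix a general $(\tau,w)$ and let $Z_t$ be the point with $\sigma=\ii t$, where $t\to\infty$. Decompose $x=x_1+x_2+x_3$ according to $\Lambda=J\oplus K\oplus(\ZZ f_0+\ZZ f_1)$. Then $|x|_{Z_t}^2$ is comparable to $t^{-1}|x_1|^2+|x_2|^2+t|x_3|^2$ for fixed norms on the summands. This is immediate for $(\tau,w)=(\ii,0)$, and we pass to other values by a fixed real isometry that preserves $J$. It has three consequences.

First, for large $t$ every $\delta\in\Hcal-J^\perp$ has $|\delta\cdot Z_t|\ge\|Z_t\|$, so that $\eps(Z_t)\gg t^{-1/2}$. Second, $|u|_{Z_t}\gg t^{-1}|u|$ on $\wedge^2\Lambda$. Third, $|u_\gamma|_{Z_t}\gg1$ uniformly for $\gamma\notin\G_J$. Indeed, $J$ is the only primitive isotropic plane in $J^\perp$, so $u_\gamma$ has a nonzero integral component outside $J\wedge J^\perp$.

By \eqref{eq:size} it follows that $f(Z_t)-s(Z_t)$ grows at most polynomially in $t$. Since $s(Z_t)=\phi(\tau,w)e^{2\pi at}$ and $a>0$, we conclude that $a(f)\ge a=k\beta\mu'$.
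\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Let $\beta<\beta_0$. If forms $f_i$ of weights $k_i>0$ generate the algebra, then the supremum of $a(f)/k$ over all its forms of positive weight $k$ is the rational number $\max_ia(f_i)/k_i$. By \eqref{eq:upper} and Lemma \ref{lemma:poincare} this supremum is $\beta\mu$.
\end{proof}

\section{Growth at a boundary point}\label{sect:point}

We return to a general $M$. Let $G$ be the group of isometries of $M$ that preserve $C$ and act as $\pm1$ on $M^*/M$, and let $G_0\subset\G$ be the subgroup that acts as $+1$. The $\G$-stabilizer of $\QQ e_0$ acts on the tube domain as $M\rtimes G$.

\begin{definition}
A face $F$ is a \emph{spindle} if $F=C\cap\bigcup_{j\in\ZZ}\gamma^j\Pi$, where $\Pi\subset\bar C$ is a rational polyhedral cone and $\gamma\in G_0$ has a real eigenvalue $\zeta>1$ of degree $>2$ over $\QQ$.
\end{definition}

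\begin{proposition}\label{prop:point}
If $\Hcal$ has a spindle, then $R(X,\lambda+\Delta')$ is not finitely generated for any effective $\QQ$-divisor $\Delta'$ with the same support as $\Delta$.
\end{proposition}

Fix a spindle $F$ and a chamber $\Sigma$ that has $F$ in its closure. The eigenvalues $\zeta^{\pm1}$ of $\gamma$ are simple, with isotropic eigenvectors $\xi_\pm\in\bar C$, and all others have absolute value one. In particular $\zeta^{-1}$ is a conjugate of $\zeta$. Let $A$ be the plane spanned by $\xi_\pm$. Let $S\supset A$ be the kernel in $M_\RR$ of the minimal polynomial of $\zeta$ evaluated at $\gamma$. This is a rational subspace of dimension $>2$, and no rational hyperplane of $S$ contains $\xi_+$.

The isotropic rays of $\Pi$ are extremal, hence rational, so $\xi_\pm\notin\Pi$. Therefore $\gamma^j\Pi$ converges projectively to $\xi_\pm$ as $j\to\pm\infty$. It follows that the closure $\bar F$ of $F$ in $M_\RR$ is the union of the $\gamma^j\Pi$ and the two rays through $\xi_\pm$, and that this union is locally finite away from these rays. As $F$ is convex, it contains $A\cap C$.

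Choose $y_0\in A\cap C$ on no rational hyperplane of $S$. Every $r\in\Rcal$ orthogonal to $y_0$ is then orthogonal to $S$. So $F$ contains a neighborhood of $y_0$ in $S$.

\subsection*{The order of a form in a given direction}
By the classical Koecher principle, a holomorphic form $f\ne0$ has an expansion $\sum c(\ell)\ee(\ell\cdot z)$ over $\ell\in M^*\cap\bar C$. For $y\in C$ put $v_y(f)=\min\{\ell\cdot y:c(\ell)\ne0\}$. Locally on $C$ this is the minimum of finitely many rational linear functions. For a quotient of holomorphic forms we take the difference. Call $y$ \emph{general} if it lies on no rational hyperplane. For such $y$,
\begin{equation}\label{eq:asymp}
|f(x+\ii ty)|\sim\mathrm{const}\cdot e^{-2\pi t\,v_y(f)}\qquad(t\to\infty),
\end{equation}
uniformly in $x\in M_\RR$ and with a nonzero constant. By continuity, $v_y$ is therefore a well-defined valuation for every $y\in C$. The function $y\mapsto v_y(f)$ is homogeneous of degree one and $G_0$-invariant. We think of $v_y(f)\ge0$ as the Koecher principle for $f$ in the direction $y$.

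\begin{lemma}\label{lemma:holds}
If $f$ has poles only along $\Delta$, then $v_y(f)\ge0$ for all $y$ in a neighborhood of $y_0$ in $S$.
\end{lemma}

\begin{proof}
The form $f$ is holomorphic on the tube over the convex set $\{y\in\Sigma:y^2>\nu\}$, so $\sup_x\log|f(x+\ii y)|$ is convex there. By \eqref{eq:asymp} and continuity, $y\mapsto v_y(f)$ is concave on the closure of $\Sigma$ in $C$, and hence on $F$. Since $\gamma y_0+\gamma^{-1}y_0=(\zeta+\zeta^{-1})y_0$, we get $(\zeta+\zeta^{-1})v_{y_0}(f)\ge2v_{y_0}(f)$. So $v_{y_0}(f)\ge0$. By the choice of $y_0$, the function $v_y(f)$ agrees near $y_0$ on $S$ with a rational linear form. That form is either positive at $y_0$ or identically zero.
\end{proof}

\begin{lemma}\label{lemma:fails}
For every $y_*\in F-A$ there is a form $f$ with poles only along $\Delta$ such that $v_{y_*}(f)<0$.
\end{lemma}

To set up the proof, let $\Rcal^+$ be the set of $r\in\Rcal$ that are positive on $\Sigma$, and let $\rho$ be the sum of those that vanish on $F$. Define on $C$
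\begin{align*}
u(y)&=\sum_{r\in\Rcal^+}\max(0,-r\cdot y),\\
u_F(y)&=\rho\cdot y+2u(y)=\sum_{r\in\Rcal^+,\ r\perp F}|r\cdot y|+2\sum_{r\in\Rcal^+,\ r\not\perp F}\max(0,-r\cdot y).
\end{align*}
These sums are locally finite, $u_F\ge u\ge0$, and $u_F$ vanishes precisely on $F$. Since $y_*,\xi_+,\xi_-$ are independent, we can choose $\ell\in M^*$ with $\ell\cdot y_*<0$ and $\ell\cdot\xi_\pm>0$. We need the following bound.

\begin{lemma}\label{lemma:bounded}
For large $N$, the function $\varphi(y)=\ell\cdot y+Nu_F(y)$ is bounded below on every $G$-orbit in $C$.
\end{lemma}

\begin{proof}
The function $\varphi$ increases with $N$, and $\PP(\bar C)$ is compact. So it is enough to find for each nonzero $b\in\bar C$ a conical neighborhood and an $N$ that work for the part of each orbit in that neighborhood.

If $b\in C$, then this part is bounded, because $y^2$ is constant on an orbit. If $\ell\cdot b>0$, or if one of the terms of $u_F$ is positive at $b$, then $\varphi>0$ near $b$ for large $N$. In the remaining case $b$ is isotropic, $b+F\subset F$ and $\ell\cdot b\le0$. Then $b$ lies in $\bar F$ but not on the rays through $\xi_\pm$. So it lies in some $\gamma^j\Pi$, and we may assume that it is a primitive vector $e\in M$.

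Choose an isotropic $e'\in M_\QQ$ with $e\cdot e'=1$, and write $y=y_1e'+y_2e+w$ with $w\in W:=\{e,e'\}^\perp$. Thus $y_1=e\cdot y$ and $y^2=2y_1y_2-|w|^2$. We claim that the $W$-components of the $r\in\Rcal\cap e^\perp$ span $W$. Otherwise some nonzero $\kappa\in W$ is orthogonal to all these $r$. The unipotent isometry
\[
T(y)=y+(y\cdot e)\kappa-\big(y\cdot\kappa+\tfrac12\kappa^2(y\cdot e)\big)e
\]
then fixes each of them and preserves the horoball of $e$. By \eqref{eq:horo} it preserves the intersection of $F$ with that horoball, which is nonempty. For $y$ in this intersection, $T^jy$ tends projectively to $e$ while $|w|/y_1$ tends to infinity. But near $e$ the set $\bar F$ is a finite union of polyhedral cones in $\bar C$, and $|w|/y_1$ is bounded on each of those. This proves the claim.

Take $r_1,\dots,r_m\in\Rcal\cap e^\perp$ whose $W$-components span $W$. There is a $j_0\ge0$ such that $\pm r_i+je\in\Rcal^+$ for all integers $j\ge j_0$. Hence for every $i$,
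\[
u(y)\ge\sum_{j\ge j_0}\max(0,|r_i\cdot y|-jy_1)\ge\frac{\max(0,|r_i\cdot y|-j_0y_1)^2}{2y_1}.
\]
It follows that there are $c_1,c_2>0$ with
\[
u_F(y)\ge c_1|w|^2/y_1-c_2y_1=2c_1y_2-c_2y_1-c_1y^2/y_1 .
\]
On an orbit, $y^2$ is constant. Also $y_1$ is bounded away from zero there, since $Ge$ is a set of nonzero lattice points of $\bar C$. For large $N$ the linear function $\ell\cdot y+N(2c_1y_2-c_2y_1)$ is positive at $e$, hence near $e$. This gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:fails}]
The product $\psi(z)=\prod_{r\in\Rcal^+}(1-\ee(r\cdot z))$ converges on the tube domain, because the number of $r\in\Rcal$ with $|r\cdot y|\le t$ grows polynomially in $t$. Its zeros lie on $\Delta$ and have bounded multiplicity. Take $N$ as in Lemma \ref{lemma:bounded} and put $s(z)=\ee((\ell+N\rho)\cdot z)\psi(z)^{-2N}$.

For $g\in G$, let $\rho_g$ be the sum of the finitely many $r\in\Rcal^+$ with $-gr\in\Rcal^+$. Then $\psi(gz)=\pm\ee(-\rho_g\cdot z)\psi(z)$ and $u(gy)=u(y)+\rho_g\cdot y$. Hence there is an $\ell_g\in M^*$ with
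\[
s(gz)=\ee(\ell_g\cdot z)\psi(z)^{-2N},\qquad \varphi(gy)=\ell_g\cdot y+2Nu(y).
\]
By Lemma \ref{lemma:bounded}, every $y\in C$ is bounded below on the set $O=\{\ell_g:g\in G\}$. Apply this to the vertices of a simplex around a given point of $C$. We see that $O$ lies in a translate of a simplicial cone on which that point is strictly positive. So $\sum_{\ell'\in O}\ee(\ell'\cdot z)$ converges locally uniformly, and
\[
H(z)=\psi(z)^{-2N}\sum_{\ell'\in O}\ee(\ell'\cdot z)
\]
is a meromorphic function invariant under $M\rtimes G$. At $z=\ii ty$ all its terms are positive. So for general $y$,
\begin{equation}\label{eq:lower}
H(\ii ty)\ge s(\ii ty)\gg e^{-2\pi t\varphi(y)}\qquad(t\to\infty).
\end{equation}

Let $o\in X^*$ be the boundary point defined by $e_0$; the rays $\ii ty$ converge to it. For a suitable $m$, the function $H$ defines an analytic section of the reflexive sheaf $\Ocal_{X^*}(m\Delta)$ on the intersection of $X$ with a neighborhood of $o$. This section extends over the boundary, which has codimension at least two. Since $\lambda$ is ample, a twist of this sheaf by a multiple of $\lambda$ is generated by finitely many forms $f_i$ with poles only along $\Delta$. We may assume that some holomorphic form $E$ of the same weight is nonzero at $o$. Then $H=\sum_ih_if_i/E$ near $o$, with $h_i$ holomorphic at $o$. Comparing \eqref{eq:asymp} with \eqref{eq:lower} gives $\min_iv_y(f_i)\le\varphi(y)$ for general $y$, and by continuity for all $y\in C$. Finally, $\varphi(y_*)=\ell\cdot y_*<0$.
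\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
Suppose that finitely many forms generate the algebra. By Lemma \ref{lemma:holds} there is a neighborhood of $y_0$ in $S$ on which $v_y$ is nonnegative on these generators, and hence on the whole algebra. As $\dim S>2$, that neighborhood contains a point $y_*\in F-A$. Take $f$ as in Lemma \ref{lemma:fails}, and a holomorphic form $E$ of positive weight that is nonzero at $o$. For large $j$ the form $fE^j$ belongs to the algebra, and $v_{y_*}(fE^j)=v_{y_*}(f)<0$. This is a contradiction.
\end{proof}

\section{Spindles from Conway's chamber}\label{sect:conway}

Put $d=g-1$ and
\[
M_g=U\oplus E_8^2\oplus\langle-2d\rangle,\qquad\Lambda_g=U\oplus M_g .
\]
In this section we find spindles for $g=4,5,7$.

\subsection*{Leech roots and hyperovals}
Let $L=\II_{1,25}$. Conway \cite{conway} determined a chamber $\Dcal$ of the group generated by the reflections in the roots of $L$. We call its simple roots \emph{nodes}, and we call a set $I$ of nodes \emph{spherical} if its diagram is a union of $ADE$ diagrams. For such $I$ the \emph{cell} $\Dcal_I=\Dcal\cap I^\perp$ has codimension $|I|$. The roots orthogonal to it are those of the root system generated by $I$. Its facets that meet the open positive cone are the $\Dcal_{I\cup\{x\}}$ with $I\cup\{x\}$ spherical.

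We use the following facts, due to Borcherds \cite[\S8]{bor} and Dolgachev-Kond\=o \cite[\S3]{dk}. There is a set of nodes of type $D_4$, which we fix and denote by $D_4$, whose cell is a rational polyhedral cone in the closed positive cone. There are $42+168$ nodes $x$ for which $D_4\cup\{x\}$ is spherical. The $42$ are orthogonal to $D_4$, and they form the incidence graph of the points and lines of $\PP^2(\FF_4)$. The other $168$ extend $D_4$ to $D_5$. Their projections to $D_4^\perp$ have the form
\[
\bar x_O=l-\tfrac12\sum_{p\in O}p,
\]
where $O$ is a set of six points, $l^2=2$, and $l$ has product $0$ with points and $1$ with lines.

As $\bar x_O$ has nonnegative integral product with each line, $O$ is a \emph{hyperoval}: it meets every line in $0$ or $2$ points. All $168$ hyperovals occur. The node $x_O$ is joined to the points of $O$ and to the lines that miss $O$, and
\[
\bar x_O\cdot\bar x_{O'}=2-\tfrac12|O\cap O'| .
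\]
So for $O\ne O'$ the set $D_4\cup\{x_O,x_{O'}\}$ is spherical precisely when $|O\cap O'|=3$, and it is then of type $E_6$.

\subsection*{The arrangement}
Let $B$ be a set of nodes of type $E_6+A_1$, $A_7$ or $D_5+A_2$, according as $g=4,5$ or $7$. It spans a primitive sublattice of $L$, which is isomorphic to the orthogonal complement in $E_8$ of a primitive vector of square $-2d$. By Nikulin's uniqueness theorem \cite{nik}, $B^\perp\subset L$ is isomorphic to $M_g$. So we may identify $\Lambda_g$ with $U\oplus B^\perp$.

Call a root of $U\oplus L$ \emph{trigonal} if its projection to $\Lambda_g^*$ has square $-9/2d$. Its component in the span of $B$ then has square $-\frac12$, $-\frac78$ or $-\frac54$ respectively. A node is trigonal precisely when it is joined to just one member of $B$ and that member is, respectively, the $A_1$, an end of the $A_7$, or the end of a short arm of the $D_5$.

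We let $\Hcal_g$ be the set of projections of negative square of the roots that are \emph{not} trigonal. It is a union of shells. For $g=4,5$ the squares that occur are $-2$, $-4/2d$ and $-1/2d$, and the shells define the nodal, hyperelliptic and unigonal divisors.

\begin{proposition}\label{prop:spindle}
For $g=4,5,7$ the arrangement $\Hcal_g$ has a spindle.
\end{proposition}

Let $I$ be a spherical set that consists of $B$ and of nodes orthogonal to $B$. The span of $\Dcal_I$ is then cut out in $B^\perp$ by hyperplanes of $\Hcal_g$. Call a node $x\notin I$ a \emph{door} of $(I,B)$ if $I\cup\{x\}$ is spherical and all roots of its root system that involve $x$ are trigonal. In particular $x$ itself is then trigonal. The facets of $\Dcal_I$ given by doors are precisely those that are not cut out on $\Dcal_I$ by a hyperplane of $\Hcal_g$.

Let $x$ be a door, let $T$ be the component of $I\cup\{x\}$ that contains $x$, and let $x'$ be the image of $x$ under the opposition involution of $T$. Put $I'=(I\cup\{x\})-\{x'\}$ and $w=w_0(T-\{x\})\,w_0(T)$, where $w_0$ denotes the longest element. Then $w$ maps $I'$ onto $I$, and it maps $x'$ to a root in which $x$ has coefficient $-1$ (compare \cite{howlett}). So $w\Dcal_{I'}$ spans $I^\perp$ and lies on the other side of the facet $\Dcal_{I\cup\{x\}}$. We say that the door $x$ \emph{leads to} $(I',w^{-1}B)$; the door $x'$ leads back.

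\begin{lemma}\label{lemma:track}
Suppose that we have a periodic sequence of pairs $(I_i,B_i)$ as above, with $D_4\subset I_i$. Suppose that each pair has exactly two doors, one leading to the next pair and one leading back to the previous pair. Let $\gamma$ be the product of the corresponding elements $w$ over a period. If $\gamma$ has a real eigenvalue $>1$ with a conjugate of absolute value one, then $\Hcal_g$ has a spindle.
\end{lemma}

\begin{proof}
Passing through the doors gives a doubly infinite chain of rational polyhedral cones in $I_0^\perp$, and $\gamma$ shifts this chain by a period. No hyperplane of $\Hcal_g$ separates consecutive cones, and all their other facets in $C$ lie on such hyperplanes. The images of the cells under the Weyl group form a locally finite decomposition. So the union of the chain meets $C$ in a face of $\Hcal_g$. The isometry $\gamma$ permutes $B_0$, and a power of it restricts to an element of $G_0$. The corresponding power of the eigenvalue still has a conjugate of absolute value one, so it has degree $>2$. Take for $\Pi$ the convex hull of the cones in the corresponding number of periods.
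\end{proof}

To compute $\gamma$ we use the following rule. Let $u_0,\dots,u_p$ be vectors that form a chain of type $A_{p+1}$, and let $\sigma$ be their sum. Their \emph{cyclic isometry} $c$ sends $u_j$ to $u_{j-1}$ for $j\ge1$, sends $u_0$ to $-\sigma$, and fixes their orthogonal complement. One checks on these vectors that $c(u)\equiv u+(u\cdot\sigma)u_p$ modulo $u_0,\dots,u_{p-1}$. So if a linear form $\ell$ vanishes on $u_0,\dots,u_{p-1}$, then $\ell\circ c$ vanishes on $u_1,\dots,u_p$, and
\begin{equation}\label{eq:rule}
(\ell\circ c)(u)=\ell(u)+(u\cdot\sigma)\,\ell(u_p).
\end{equation}
We shall apply this on the vector space freely generated by a finite set of vectors, so that $\ell$ is just a \emph{labeling} of that set. This is harmless: the relations among the vectors lie in the radical, on which $c$ acts trivially, and so they do not affect eigenvalues other than $1$.

\subsection*{Genus four and five}
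There are three hyperovals that contain the coordinate triangle. Two of them, $O$ and $O'$, give a set of nodes $E_6\supset D_4$. The nodes orthogonal to this $E_6$ are the twelve points outside $O\cup O'$ and the twelve lines through a vertex of the triangle. In their graph $\Gcal$, each side of the triangle is connected to each of the three remaining points of the third hyperoval by a path with two intermediate nodes. So $\Gcal$ is the complete bipartite graph $K_{3,3}$ with each edge divided into three, a diagram first found by Vinberg \cite{vinberg}. Its shortest cycles have length $12$.

Choose two trivalent nodes in the same part of $K_{3,3}$ and call them the \emph{poles}. They are connected by three arcs of length $6$. Let $(x_i)_{i\in\ZZ}$ be the walk that goes from pole to pole through these arcs in cyclic order, with $x_0$ a pole. It has period $36$, the node $x_i$ is trivalent precisely when $3\mid i$, and
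\[
x_{6t}=x_{6t+12},\qquad x_{6t+j}=x_{6t+24-j}\quad(0\le j\le6).
\]
Thus the walk runs through each of its edges alternately in the two directions. It always leaves a trivalent node by the edge through which it entered on its previous visit.

Put $p=1$ if $g=4$ and $p=7$ if $g=5$. For $i\not\equiv0\pmod3$ let $S_i=\{x_{i-p+1},\dots,x_i\}$. This is a chain $A_p$ whose ends are bivalent in $\Gcal$. If $v$ is a trivalent node on the walk and $v\notin S_i$, then its \emph{pointer} is the node from which the walk last entered $v$ before time $i$. Let $I_i$ consist of $E_6$, $S_i$ and the pointers. Let $B_i=E_6\cup S_i$ if $g=4$ and $B_i=S_i$ if $g=5$.

Consider the edge of $K_{3,3}$ that carries the pointer of $v$. The walk last went through it towards $v$, and will next go through it away from $v$. So this edge carries no other member of $I_i$, and the pointers are isolated in $I_i$.

A door of $(I_i,B_i)$ is joined to an end of $S_i$ and is not joined to $E_6$. For $g=4$ this holds because a door is trigonal, and for $g=5$ because no connected spherical diagram contains both $E_6$ and a disjoint $A_7$. So the only candidates are $x_{i+1}$ and $x_{i-p}$. For $x=x_{i+1}$ there are two cases.
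\begin{itemize}
\item If $i\equiv1\pmod 3$, then $T=S_i\cup\{x_{i+1}\}$.
\item If $i\equiv2\pmod 3$, then $T=S_i\cup\{x_{i+1},x_{i+2}\}$, since $x_{i+2}$ is the pointer of $x_{i+1}$.
\end{itemize}
In both cases $T$ is of type $A$. Write its roots as differences of basis vectors. Those that involve $x$ contain exactly one of the $p+1$ basis vectors used by $S_i$, so they are trigonal. Thus $x_{i+1}$ is a door. It leads to $(I_{i+1},B_{i+1})$ in the first case and to $(I_{i+2},B_{i+2})$ in the second, and the door back is the second candidate of that pair. If $c_i$ denotes the cyclic isometry of $x_{i-p},\dots,x_i$, then $w=c_{i+1}$ in the first case and $w=c_{i+1}c_{i+2}$ in the second. So we are in the situation of Lemma \ref{lemma:track}, with $\gamma=c_2c_3\cdots c_{37}$.

Consider labelings $\ell_i$ of the $17$ nodes on the walk, with $\ell_i$ zero on $x_{i-p+1},\dots,x_i$ and $\ell_i=\ell_{i-1}\circ c_i$. Put $X_i=\ell_{i-1}(x_i)$ and $a_i=X_i-X_{i-1}$. By \eqref{eq:rule}, step $i$ gives $x_i$ the label $0$, gives $x_{i-p}$ the label $-X_i$, and adds $X_i$ at every node adjacent to the chain $x_{i-p},\dots,x_i$. So $a_i$ is the label of $x_i$ before step $i-1$, and after step $i+p+1$ the node $x_i$ is left with the label $a_{i+p+1}$. It keeps this label until the walk returns, with one exception: $x_{6t+1}$ is adjacent to the chain while the chain passes the pole $x_{6t+12}$. Hence such sequences of labelings correspond to the solutions of
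\begin{align*}
a_{6t+12}&=a_{6t+p+1},\\
a_{6t+24-j}&=a_{6t+j+p+1}\qquad(2\le j\le5),\\
a_{6t+23}&=a_{6t+p+2}+X_{6t+12}+X_{6t+13}+\dots+X_{6t+12+p}.
\end{align*}
Write $p=1+6\kappa$. For a real number $\zeta>1$ put
\[
a_{6t+3}=\zeta^t,\qquad a_{6t+5}=\zeta^{t+3-\kappa},\qquad X_{6t}=\zeta^tY,\qquad Y=\frac{1+\zeta^{3-\kappa}}{\zeta-1},
\]
and let the other $a_i$ be zero. The first two lines are then satisfied. The third becomes
\[
\zeta^6=1+2\zeta^2Y\quad(p=1),\qquad\qquad \zeta^5=\zeta+\zeta^2(5Y+2+3\zeta Y)\quad(p=7).
\]
After removing the factors $\zeta^3+1$ and $\zeta(\zeta+1)$ respectively, these equations are
\[
\zeta^4-\zeta^3-2\zeta^2-\zeta+1=0,\qquad\qquad\zeta^4-5\zeta^3-5\zeta+1=0 .
\]
They say that $\zeta+\zeta^{-1}=\frac12(1\pm\sqrt{17})$, respectively $\frac12(5\pm\sqrt{33})$. In each case one value exceeds $2$ and its conjugate lies between $-2$ and $2$. So there is a solution $\zeta>1$ with a conjugate of absolute value one. For this solution $\ell_1\circ\gamma=\ell_{37}=\zeta^6\ell_1\neq0$, so $\zeta^6$ is an eigenvalue of $\gamma$. This proves Proposition \ref{prop:spindle} for $g=4,5$.

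\subsection*{Genus seven}
Write $\FF_4=\{0,1,\omega,\omega^2\}$ and use coordinates $(x:y:z)$. Let $I^\circ$ consist of the five lines through $(0:0:1)$, the two lines $z=y$ and $z=\omega^2x$, and the five points
\[
(1:0:1),\quad(1:0:\omega),\quad(0:1:\omega^2),\quad(1:1:\omega^2),\quad(1:\omega^2:0).
\]
This set of nodes has type $2A_3+2A_2+2A_1$. We determine the $x_O$ that are orthogonal to it.

Such an $O$ meets all lines through $(0:0:1)$, so it contains that point. The $48$ hyperovals through that point are obtained by adding it to a conic $z^2=ax^2+bxy+cy^2$ with $b\ne0$; we denote them by $(a,b,c)$. A form $ax^2+bxy+cy^2$ with $b\ne0$ has two zeros on $\PP^1(\FF_4)$ if $abc\in\FF_2$, and none otherwise. So the remaining conditions are
\begin{gather*}
a\in\{0,\omega\},\qquad c\ne\omega,\qquad a+b+c\ne\omega,\qquad a+\omega^2b+\omega c\ne0,\\
ab(c+1)\in\FF_2,\qquad(a+\omega)bc\in\FF_2 .
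\end{gather*}
They have five solutions:
\begin{gather*}
O_0=(0,1,0),\qquad O_1=(0,\omega^2,0),\\
O_2=(\omega,\omega,\omega^2),\qquad O_3=(\omega,\omega^2,1),\qquad O_4=(\omega,\omega,1).
\end{gather*}
Two of these share, besides $(0:0:1)$, one point for each zero of the difference of their forms. Taking indices modulo $5$, we find that the vectors $u_i=\sqrt2\,\bar x_{O_i}$, which satisfy $u_i\cdot u_j=4-|O_i\cap O_j|$, have
\begin{gather*}
u_i^2=-2,\qquad u_i\cdot u_{i+1}=1,\\
u_0\cdot u_2=u_0\cdot u_3=u_1\cdot u_4=3,\qquad u_1\cdot u_3=u_2\cdot u_4=2 .
\end{gather*}

Put $I_i=D_4\cup\{x_{O_i}\}\cup I^\circ$. Let $B_i$ consist of $D_4\cup\{x_{O_i}\}$ and a fixed component $A_2$ of $I^\circ$. A door of $(I_i,B_i)$ is joined to $D_4$, so it is an $x_O$ with $|O\cap O_i|=3$.

Suppose that this $x_O$ is joined to $I^\circ$. Then $T$ contains an $E_7$, in whose highest root $x_O$ has coefficient $2$. The $D_5$-component of that root has order two in $D_5^*/D_5$, so the root is not trigonal and $x_O$ is not a door. If $x_O$ is not joined to $I^\circ$, then $T=E_6$. The roots that involve $x_O$ then have coefficient $\pm1$ on it and are trigonal. So the doors are $x_{O_{i\pm1}}$, and they lead to $(I_{i\pm1},B_{i\pm1})$.

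The element $w$ for the door $x_{O_{i+1}}$ preserves $D_4$ and sends $x_{O_{i+1}}$ to $x_{O_i}$. It permutes the six vectors $\pm u_i,\pm u_{i+1},\pm(u_i+u_{i+1})$, and it sends $x_{O_i}$ to a negative root. So it acts on $D_4^\perp$ as the cyclic isometry of $u_i,u_{i+1}$.

Start with labels $(0,l_1,l_2,l_3,l_4)$ on $u_0,\dots,u_4$ and apply \eqref{eq:rule} five times. The successive values of $\ell(u_p)$ are
\begin{gather*}
l_1,\qquad4l_1+l_2,\qquad17l_1+3l_2+l_3,\\
75l_1+14l_2+3l_3+l_4,\qquad417l_1+78l_2+18l_3+4l_4,
\end{gather*}
and the final labels of $u_1,\dots,u_4$ are given by the matrix
\[
\begin{pmatrix}
2090&390&90&21\\
2293&429&98&23\\
1593&298&69&15\\
-417&-78&-18&-4
\end{pmatrix}.
\]
Its characteristic polynomial is $t^4-2584t^3+4046t^2-2584t+1$. The roots satisfy $t+t^{-1}=1292\pm\sqrt{1665220}$. Since $1290^2<1665220<1291^2$, these two values are conjugate irrationals, and the smaller lies between $1$ and $2$. Lemma \ref{lemma:track} now completes the proof of Proposition \ref{prop:spindle}.

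\section{The moduli space of K3 surfaces}

Let $h$ be a primitive vector of square $2d=2g-2$ in the K3 lattice $U^2\oplus\II_{1,17}$. All such vectors are equivalent, $h^\perp\cong\Lambda_g$, and the variety $X$ attached to $\Lambda_g$ is the moduli space $\Fcal_g$. The divisor of a shell is supported on Noether-Lefschetz divisors. We write $\mathcal N$ for the shell of roots in $\Lambda_g$. For $j>0$ we write $\mathcal E_j$ for the shell formed by the projections of the isotropic vectors $\eps$ of the K3 lattice with $\eps\cdot h=j$.

\subsection*{A boundary curve with an irrational eigenvalue}
Let $g\ge8$. We realize $\II_{1,17}$ as the set of $(a,b;y)$ with $a,b\in\ZZ$ and $y$ in the Euclidean lattice $D_{16}^+$, with square $2ab-|y|^2$. Choose $k\in\{6,8,10\}$ with $k\equiv d\pmod3$. Then $2d+k=6m$ for an integer $m$, and $m\ge4$ because $d\ge7$. Put
\[
x=(1^k,0^{16-k}),\qquad h=(3,m;x),\qquad e=(1,0;0),\qquad f=(0,1;0).
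\]
The vector $h$ is primitive of square $2d$. So $\Lambda_g=U^2\oplus K$, where $K$ is the orthogonal complement of $h$ in $\II_{1,17}$.

\begin{lemma}\label{lemma:irrational}
For suitable positive integers $n_1$ and $n_2$, the arrangement $\mathcal E_m+n_1\mathcal E_3+n_2\mathcal N$ has an irrational $\mu$ at this boundary curve.
\end{lemma}

\begin{proof}
Every $\eps=(a,b;y)$ satisfies
\begin{equation}\label{eq:identity}
6a\,(\eps\cdot h)=2a^2d+9\eps^2+|3y-ax|^2 .
\end{equation}
If $3\nmid a$, then $|3y-ax|^2\ge k$. For integral $y$ this holds because the first $k$ coordinates are nonzero. For half-integral $y$ we even have $|3y-ax|^2\ge\frac14k+\frac94(16-k)>k$. When $a=1$, equality holds only for $y=0$.

Let $\eps$ be a root of $K$. Then $2a^2d+|3y-ax|^2=18$, which forces $a=0$, because $2d+k\ge24$. So $y$ is a root of $D_{16}$ whose product with $x$ equals $3b$, and hence $b=0$. These roots form a system $A_{k-1}+D_{16-k}$ of rank $15$. Its orthogonal complement $K_0$ in $K_\RR$ is the plane spanned by the projections $\bar e,\bar f$ of $e,f$.

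Next let $\eps$ be isotropic with $0<\eps\cdot h\le m$. If $a=0$, then $\eps$ is a multiple of $f$, and $f\cdot h=3$. Otherwise $a>0$, by \eqref{eq:identity}. For $a=1$ we get $\eps\cdot h\ge m$, with equality only for $\eps=e$. For $a=2$ we get $\eps\cdot h\ge(8d+k)/12>m$, and for $a\ge3$ we get $\eps\cdot h\ge d>m$. So the form $Q$ of our arrangement is
\[
Q(w)=(e\cdot w)^2+t\,(f\cdot w)^2+n_2Q_{\mathcal N}(w),
\]
where $t=n_1+(m/3)^2$ if $3\mid m$ and $t=n_1$ otherwise. The form $Q_{\mathcal N}$ is positive semidefinite with kernel $K_0$. The first two terms vanish on the span of the roots.

The Gram matrix of $\bar e,\bar f$ for $P$ is
\[
\frac1{2d}\begin{pmatrix}m^2&k-3m\\k-3m&9\end{pmatrix}.
\]
So the two eigenvalues of $Q$ on $K_0$ generate the field $\QQ(\sqrt{D(t)})$, where
\[
D(t)=(9t-m^2)^2+4t(3m-k)^2 .
\]
Since $0<3m-k<3m$, the polynomial $D$ is not a square. As its leading coefficient is a square, it takes square values at only finitely many integers. Choose $n_1$ so that $D(t)$ is not a square. Then choose $n_2$ so large that the smallest eigenvalue of $Q$ occurs on $K_0$.
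\end{proof}

\subsection*{Genus two and three}
In low genus the approach through log canonical pairs suggested in \cite{lo} does work. Let $\Br\subset\Fcal_g$ be the reduced branch divisor of $\DD\to\Fcal_g$. We use two known results.

The first is that $(\Fcal_g^*,\frac12\Br)$ is log canonical, with $K_{\Fcal_g^*}+\frac12\Br\sim_\QQ19\lambda$; see Mumford \cite{mumford} and Alexeev \cite{alexeev}.

The second is due to Birkar \cite[Theorem 1.1]{birkar} and Hacon-Xu \cite[Theorem 1.6]{hx}. Let $Y\to Z$ be a projective birational morphism and let $(Y,B_1+B_2)$ be a $\QQ$-factorial dlt pair, with $B_1,B_2$ effective $\QQ$-divisors and $K_Y+B_1+B_2\sim_\QQ0$ over $Z$. Then $(Y,B_1)$ has a good minimal model over $Z$.

\begin{lemma}\label{lemma:low}
Let $g=2$ or $3$ and let $\Delta$ be any $\QQ$-divisor on $\Fcal_g$. Then $R(\Fcal_g,\lambda+\beta\Delta)$ is finitely generated for all sufficiently small rational $\beta>0$.
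\end{lemma}

\begin{proof}
Here $\Br$ is the union of the nodal and unigonal divisors and, for $g=3$, the hyperelliptic divisor. Its complement is the moduli space of smooth plane sextics or of smooth quartic surfaces, whose class group is torsion. The quasi-pullback \cite{bkps} of Borcherds' form $\Phi_{12}$ to the complement of $E_7$, respectively $D_7$, has positive weight and vanishes precisely along $\Br$. Hence $\Delta\sim_\QQ a\lambda-\Delta'$ with $a\in\QQ$ and $\Delta'$ effective and supported on $\Br$.

Let $\pi:(Y,B_Y)\to(\Fcal_g^*,\frac12\Br)$ be a crepant $\QQ$-factorial dlt model. Let $B_2$ be a small positive multiple of the strict transform of $\Delta'$, and put $B_1=B_Y-B_2$. Then $K_Y+B_1\sim_\QQ-B_2$ over $\Fcal_g^*$. By the result just quoted, $\bigoplus_j\pi_*\Ocal(-jB_2)$ is finitely generated, and hence so is $\bigoplus_j\Ocal_{\Fcal_g^*}(-j\Delta')$. The $\operatorname{Proj}$ of the latter is a small modification of $\Fcal_g^*$ on which $-\Delta'$ is $\QQ$-Cartier and relatively ample. For small $\beta$ the divisor $\lambda+\beta\Delta$ is ample on this modification, and $\Fcal_g$ is an open subset of it whose complement has codimension at least two.
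\end{proof}

\begin{theorem}\label{thm:main}
Let $\Fcal_g$ be the moduli space of quasi-polarized K3 surfaces of genus $g$, and let $\beta$ denote a positive rational number.
\begin{enumerate}
\item[(i)] For $g=2,3$ and every $\QQ$-divisor $\Delta$, the algebra $R(\Fcal_g,\lambda+\beta\Delta)$ is finitely generated when $\beta$ is sufficiently small.
\item[(ii)] For $g=4,5,7$ there is a reduced Noether-Lefschetz divisor $\Delta$ such that $R(\Fcal_g,\lambda+\beta\Delta)$ is not finitely generated for any $\beta$. For $g=4,5$ one can take the sum of the nodal, hyperelliptic and unigonal divisors.
\item[(iii)] For every $g\ge8$ there is an effective Noether-Lefschetz divisor $\Delta$ such that $R(\Fcal_g,\lambda+\beta\Delta)$ is not finitely generated for any sufficiently small $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{lemma:low}. Part (ii) follows from Propositions \ref{prop:point} and \ref{prop:spindle}, with $\Delta$ the support of the divisor of $\Hcal_g$. Part (iii) follows from Proposition \ref{prop:curve} and Lemma \ref{lemma:irrational}, after clearing denominators in $\Delta$.
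\end{proof}

\begin{corollary}\label{cor:mds}
Let $g\ge4$ and $g\ne6$. Then no normal projective variety that contains $\Fcal_g$ as a dense open subset has a finitely generated Cox ring. In particular, neither the Baily-Borel compactification of $\Fcal_g$ nor any projective toroidal or semitoric compactification is a Mori dream space.
\end{corollary}

\begin{proof}
Let $Y$ be such a variety, and let $E$ be the sum of the prime divisors in $Y-\Fcal_g$. Let $D$ be the closure in $Y$ of an integral divisor on $\Fcal_g$. If the Cox ring of $Y$ is finitely generated, then so is $\bigoplus_{k,j\ge0}H^0(Y,kD+jE)$. This algebra maps onto $R(\Fcal_g,D)$, which is therefore finitely generated for every $D$. That contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{question}
What happens for $g=6$? We found neither a boundary curve with an irrational eigenvalue nor a spindle in that genus. For $g=2,3$ our result concerns small $\beta$ only, and we do not know whether the Cox rings of $\Fcal_2$ and $\Fcal_3$ are finitely generated.
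\end{question}

\begin{remark}
All our divisors contain the nodal divisor. So Theorem \ref{thm:main} does not decide finite generation for the particular divisors that are contracted in the GIT models of low genus. It does show that a proof for those has to use more than the fact that they are Heegner divisors.

For $g=4,5$ the divisor in part (ii) is the branch divisor $\Br$, by the description of the latter in \cite{ghs}. Hence $R(\Fcal_g,K_{\Fcal_g}+\alpha\Br)$, which for $\alpha=\frac12$ is a Veronese subalgebra of the algebra of holomorphic automorphic forms, is not finitely generated for any rational $\alpha>\frac12$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alexeev} V.~Alexeev, \emph{Log canonical singularities and complete moduli of stable pairs}, arXiv:alg-geom/9608013.

\bibitem{adl} K.~Ascher, K.~DeVleming, Y.~Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. 232 (2023).

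\bibitem{bb} W.~L.~Baily, A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).

\bibitem{birkar} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).

\bibitem{bor} R.~E.~Borcherds, \emph{Automorphism groups of Lorentzian lattices}, J. Algebra 111 (1987).

\bibitem{bkps} R.~E.~Borcherds, L.~Katzarkov, T.~Pantev, N.~I.~Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. 7 (1998).

\bibitem{bbhj} A.~M.~Botero, J.~I.~Burgos Gil, D.~Holmes, R.~de Jong, \emph{Rings of Siegel-Jacobi forms of bounded relative index are not finitely generated}, arXiv:2203.14583.

\bibitem{bf} J.~H.~Bruinier, E.~Freitag, \emph{Local Borcherds products}, Ann. Inst. Fourier 51 (2001).

\bibitem{bm} J.~H.~Bruinier, M.~M\"oller, \emph{Cones of Heegner divisors}, J. Algebraic Geom. 28 (2019).

\bibitem{conway} J.~H.~Conway, \emph{The automorphism group of the 26-dimensional even unimodular Lorentzian lattice}, J. Algebra 80 (1983).

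\bibitem{cut} S.~D.~Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986).

\bibitem{dk} I.~Dolgachev, S.~Kond\=o, \emph{A supersingular K3 surface in characteristic 2 and the Leech lattice}, Int. Math. Res. Not. (2003), arXiv:math/0112283.

\bibitem{ghs} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. 169 (2007).

\bibitem{gsz} V.~Gritsenko, N.-P.~Skoruppa, D.~Zagier, \emph{Theta blocks}, arXiv:1907.00188.

\bibitem{hx} C.~D.~Hacon, C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem{howlett} R.~B.~Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. 21 (1980).

\bibitem{lo} R.~Laza, K.~G.~O'Grady, \emph{Birational geometry of the moduli space of quartic K3 surfaces}, Compos. Math. 155 (2019). The quotation is from the introduction of arXiv:1607.01324.

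\bibitem{looij} E.~Looijenga, \emph{Compactifications defined by arrangements II: locally symmetric varieties of type IV}, Duke Math. J. 119 (2003).

\bibitem{mess} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007).

\bibitem{mumford} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977).

\bibitem{nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{shah} J.~Shah, \emph{A complete moduli space for K3 surfaces of degree 2}, Ann. of Math. 112 (1980).

\bibitem{vinberg} \`E.~B.~Vinberg, \emph{The two most algebraic K3 surfaces}, Math. Ann. 265 (1983).

\end{thebibliography}

\end{document}
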